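\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb,url,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\gam}{\gamma}
\newcommand{\Gam}{\Gamma}
\newcommand{\bs}{\backslash}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Residually finite lattices in $\wt{\PU(2,1)}$ from maps to curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stover and Toledo proved that $\PU(2,1)$ contains uniform and nonuniform
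lattices with residually finite preimage in every connected cover. We give a
short proof of their theorem. On two ball quotients constructed by Hirzebruch,
a power of the canonical bundle is visibly a product of pullbacks from curves
of positive genus. Covering the curves then produces roots of the canonical
bundle of every order. The proof needs no nilpotent quotients, automorphic
forms, or machine computation, and it also applies to a nonarithmetic lattice.
\end{abstract}

\section{Introduction}\label{sec:Intro}

This paper gives an elementary proof of a theorem of Stover and Toledo on
lattices in the covering groups of $G = \PU(2,1)$. Every lattice in $G$ is
finitely generated and linear, hence residually finite by Malcev's theorem
\cite{Malcev}. That argument is unavailable in the universal cover $\wt{G}$,
which is not linear. For symplectic groups of higher rank the conclusion is
even false, as Deligne showed \cite{Deligne}. The first positive result for
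$\wt{G}$ was the following.

\begin{thm}[Stover--Toledo {\cite[Thm.~1.1]{ST1}}]\label{thm:Main}
The group $G = \PU(2,1)$ contains both a uniform lattice and a nonuniform
lattice whose preimages in all connected covers of $G$ are residually finite.
\end{thm}

The proof in \cite{ST1} finds a two-step nilpotent quotient of the preimage in
which the center survives. In the uniform case, the existence of this quotient
is shown to be equivalent to the canonical class being a sum of cup products of
classes of degree one, and this condition is supplied by a computation of
D\v{z}ambi\'c and Roulleau \cite{DR}. In the nonuniform case, a presentation is
lifted to $\wt{G}$ and the quotient is found by computer. Subgroup separability
of nilpotent groups then handles the finite covers of $G$.

Later proofs treat many more arithmetic lattices, at the price of using the
automorphic description of their cohomology. Hill \cite{Hill1} and
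Stover--Toledo \cite{ST2} independently settled the uniform arithmetic lattices
of simple type in $\PU(n,1)$. Hill also gave a criterion for nonuniform
arithmetic lattices in terms of inner cohomology \cite{Hill2}, and he recently
verified it for $n=2$ using Rogawski's endoscopic classification \cite{Hill3}.
We do not reprove these generalizations.

Our observation is that for well-chosen lattices everything can be read off
from a canonical divisor. We write $\bbB^2$ for the unit ball in $\bbC^2$,
$K_X$ for the canonical bundle of a complex manifold $X$, and $L^m$ for the
$m^{th}$ tensor power of a line bundle $L$. Isomorphisms of line bundles need
only be topological.

\begin{prop}\label{prop:Curves}
Let $\Gam < G$ be a torsion-free lattice and $X = \Gam \bs \bbB^2$. Suppose
that
\begin{equation}\label{eq:Curves}
K_X^m \cong f_1^* L_1 \otimes \cdots \otimes f_r^* L_r
\end{equation}
for some $m \ge 1$, where $f_i : X \to C_i$ is a continuous map to a compact
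Riemann surface of positive genus and $L_i$ is a line bundle on $C_i$. Then
every lattice commensurable with $\Gam$ has residually finite preimage in every
connected cover of $G$.
\end{prop}

We apply this to two surfaces of Hirzebruch \cite{Hirz83, Hirz84}. On the
noncompact one, a single fiber of a map to an elliptic curve is a canonical
divisor. On the compact one, \eqref{eq:Curves} comes from five maps to the
Fermat quintic. Besides Malcev's theorem and textbook facts, the proof of
Theorem~\ref{thm:Main} uses only the classical result that these two surfaces
are ball quotients.

Several ingredients have appeared before. Proving residual finiteness by
lifting finite index subgroups to each finite cover of $G$ is the approach of
Hill \cite{Hill1}, who traces the case of curves to Petersson. The relation
between such lifts and roots of $K_X$ is standard; see \cite[\S 2]{Hill1} and
\cite[\S 2]{ST2}. The fundamental class of a curve of positive genus is a cup
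product, so \eqref{eq:Curves} is a special case of the cup product condition of
\cite{ST1}. The maps to curves are also known \cite{StoverCusp, BC, Deraux}.
What we add is that these maps account for the entire canonical class, which
removes the hard step from the earlier proofs.

Since arithmeticity plays no role, the same method gives the following result.
We have not found a nonarithmetic example in the literature.

\begin{thm}\label{thm:NA}
The nonarithmetic Deligne--Mostow lattice with weights $(4,4,4,5,7)/12$ has
residually finite preimage in every connected cover of $G$.
\end{thm}

We prove Proposition~\ref{prop:Curves} in \S\ref{sec:RF} and
Theorem~\ref{thm:Main} in \S\ref{sec:Ex}. Nothing in \S\ref{sec:More} is needed
for Theorem~\ref{thm:Main}. There we recover the particular uniform lattices
used in \cite{ST1} and prove Theorem~\ref{thm:NA}.

\section{Residual finiteness and roots of the canonical bundle}\label{sec:RF}

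We first recall a model for the finite covers of $G$. Let $\Omega$ be the form
$dx_1 \wedge dx_2$ on $\bbB^2$, and define the Jacobian $J_g$ of $g \in G$ by
$g^*\Omega = J_g \Omega$. For $d \ge 1$, let $G_d$ be the group of pairs
$(g, \phi)$, where $g \in G$ and $\phi : \bbB^2 \to \bbC^*$ is continuous with
$\phi^d = J_g$, under the product
\[
(g, \phi)(h, \psi) = \big(gh, (\phi \circ h)\, \psi\big).
\]
Since $\bbB^2$ is simply connected, choosing $\phi$ amounts to choosing a
$d^{th}$ root of $J_g(0)$, so $G_d$ is a $d$-fold covering group of $G$. The
group $G$ deformation retracts to the stabilizer $\U(2)$ of $0$, on which
$J_g(0) = \det(g)$. Thus $g \mapsto J_g(0)$ induces an isomorphism
$\pi_1(G) \cong \pi_1(\bbC^*) = \bbZ$. It follows that $G_d$ is connected, that
$G_d = \wt{G}/d\bbZ$, and that these groups and $\wt{G}$ are all the connected
covers of $G$. We say that $\Gam < G$ \emph{lifts} to $G_d$ if $G_d \to G$ has
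a homomorphic section over $\Gam$.

\begin{lem}\label{lem:RF}
Let $\Gam < G$ be a lattice. If for each $d$ some finite index subgroup of
$\Gam$ lifts to $G_d$, then the preimage of $\Gam$ in every connected cover of
$G$ is residually finite.
\end{lem}

\begin{proof}
The lifted subgroup is residually finite by Malcev's theorem and has finite
index in the preimage $\Gam_d < G_d$ of $\Gam$. Hence $\Gam_d$ is residually
finite. Since $\bigcap d\bbZ = \{0\}$, the preimage of $\Gam$ in $\wt{G}$
embeds in $\prod_d \Gam_d$, so it is residually finite as well.
\end{proof}

\begin{lem}\label{lem:Root}
Let $\Gam < G$ be a torsion-free lattice and $X = \Gam \bs \bbB^2$. If
$K_X \cong M^d$ for some line bundle $M$, then $\Gam$ lifts to $G_d$.
\end{lem}

\begin{proof}
The pullback of $M$ to $\bbB^2$ is a $\Gam$-equivariant $d^{th}$ root of
$K_{\bbB^2}$. As $\bbB^2$ is simply connected, it has a continuous section $s$
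with $s^d = \Omega$. For $\gam \in \Gam$, write $\gam^* s = \phi_\gam s$. Then
$\phi_\gam^d = J_\gam$ and
$\phi_{\gam\delta} = (\phi_\gam \circ \delta)\, \phi_\delta$, so
$\gam \mapsto (\gam, \phi_\gam)$ is a lift.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Curves}]
Fix $d \ge 1$. Having positive genus, $C_i$ admits a connected unramified cover
$C_i'$ of degree $md$. The pullback of $L_i$ to $C_i'$ has degree divisible by
$md$, so it is isomorphic to $M_i^{md}$ for some line bundle $M_i$. Let $X'$ be
a finite connected cover of $X$ on which each $f_i$ lifts to a map
$f_i' : X' \to C_i'$, and set $M = \bigotimes (f_i')^* M_i$.

By \eqref{eq:Curves}, the $m^{th}$ power of $N = K_{X'} \otimes M^{-d}$ has a
nowhere vanishing section. The $m^{th}$ roots of this section form a finite
unramified cover of $X'$ on which the pullback of $N$ is tautologically
trivial. If $X''$ is a component of this cover, then $K_{X''}$ is a $d^{th}$
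power. By Lemma~\ref{lem:Root}, the finite index subgroup $\pi_1(X'')$ of
$\Gam$ lifts to $G_d$. Thus $\Gam$ satisfies the hypothesis of
Lemma~\ref{lem:RF}, and so does any lattice commensurable with it.
\end{proof}

\section{Examples}\label{sec:Ex}

We now verify \eqref{eq:Curves} for one noncompact and one compact ball
quotient.

\medskip

\noindent
\textbf{Example 1: Four elliptic curves} (nonuniform)

\medskip

Let $\zeta = e^{\pi i/3}$ and $T = \bbC/\bbZ[\zeta]$, and let $(z,w)$ be
coordinates on $T \times T$. Blow up the origin of $T \times T$, and let $X$ be
the complement of the proper transforms of the four curves
\[
z = 0, \qquad w = 0, \qquad w = z, \qquad w = \zeta z.
\]
By work of Hirzebruch \cite{Hirz84} and Holzapfel \cite{Holzapfel}, $X$ is the
quotient of $\bbB^2$ by a torsion-free nonuniform lattice commensurable with
the Picard modular group over $\bbQ(\zeta)$. See also \cite[\S 3]{StoverCusp}.
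This is the manifold treated by computer in \cite[\S 8]{ST1}.

Let $E$ be the part of the exceptional curve that lies in $X$. The pullback of
$dz \wedge dw$ to $X$ has divisor $E$. The fiber over $0$ of the map
$z : X \to T$ is also the divisor $E$, because the proper transform of
$\{z = 0\}$ has been removed. Therefore
\begin{equation}\label{eq:Noncompact}
K_X \cong z^* \calO_T([0]).
\end{equation}

\medskip

\noindent
\textbf{Example 2: The complete quadrilateral} (uniform)

\medskip

Take points $p_1, \dots, p_4 \in \bbP^2$, no three collinear, and let
$\ell_{ij} = \ell_{ji}$ be a linear form defining the line through $p_i$ and
$p_j$. Let $S$ be the blowup of $\bbP^2$ at these points, $H$ the pullback of a
line, and $E_1, \dots, E_4$ the exceptional curves. Let $D$ be the sum of the
$E_i$ and the proper transforms of the six lines. Since three of the lines pass
through each $p_i$,
\[
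D \sim 6H - 2\sum E_i \sim -2K_S.
\]
Let $\pi : X \to S$ be the normalization of $S$ in the field obtained by
adjoining fifth roots of all ratios of the $\ell_{ij}$. This cover has
ramification index $5$ over each component of $D$ and is unramified elsewhere.
Hirzebruch \cite{Hirz83} showed that $X$ is smooth and is the quotient of
$\bbB^2$ by a torsion-free uniform lattice. The Riemann--Hurwitz formula gives
\begin{equation}\label{eq:RH}
10 K_X \sim \pi^*(10 K_S + 8 D) \sim 3\, \pi^* D.
\end{equation}

The lines through $p_i$, for $1 \le i \le 4$, and the conics through all four
points give five base point free pencils on $S$. Their classes are
$F_i = H - E_i$ and $F_5 = 2H - \sum E_i$, so
\begin{equation}\label{eq:Sum}
F_1 + \cdots + F_5 \sim D.
\end{equation}
Each pencil has three distinguished members $a, b, c$, namely
\[
\ell_{ij} \ \ (j \ne i) \quad \text{for } i \le 4, \qquad\qquad
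\ell_{12}\ell_{34},\ \ \ell_{13}\ell_{24},\ \ \ell_{14}\ell_{23}
\quad \text{for } i = 5.
\]
Regard these as sections of $\calO_S(F_i)$ with no common zero, and scale them
so that $a + b + c = 0$. By the definition of $X$, there are meromorphic
functions $x, y$ on $X$ with $x^5 = a/c$ and $y^5 = b/c$. They define a map
\[
f_i = [x : y : 1] : X \longrightarrow
C = \{u_0^5 + u_1^5 + u_2^5 = 0\} \subset \bbP^2
\]
to the Fermat quintic, which has genus $6$. This map is holomorphic. Indeed,
where $c \ne 0$ the functions $x$ and $y$ are locally bounded, hence
holomorphic, and the cases $a \ne 0$ and $b \ne 0$ are symmetric. Raising the
coordinates of $f_i$ to the fifth power gives $[a:b:c] \circ \pi$, so
$\pi^* \calO_S(F_i) \cong f_i^* \calO_C(5)$. Together with \eqref{eq:RH} and
\eqref{eq:Sum}, this yields
\begin{equation}\label{eq:Compact}
K_X^{10} \cong f_1^* \calO_C(15) \otimes \cdots \otimes f_5^* \calO_C(15).
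\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Apply Proposition~\ref{prop:Curves} to \eqref{eq:Noncompact} for the nonuniform
case and to \eqref{eq:Compact} for the uniform case.
\end{proof}

\section{Further examples}\label{sec:More}

Example~1 accounts for all the nonuniform examples in \cite{ST1}. The uniform
examples there are the lattices commensurable with the fundamental group of the
Cartwright--Steger surface. We show that Proposition~\ref{prop:Curves} applies
to these too, and then prove Theorem~\ref{thm:NA}.

\medskip

\noindent
\textbf{Example 3: (11,7,2,2,2)/12} (uniform, arithmetic)

\medskip

Let $\Delta$ be the Deligne--Mostow lattice with these weights. We use two
facts recorded in \cite[\S 1]{CKY}. The space $\Delta \bs \bbB^2$ is the
weighted projective plane $\bbP(1,2,3)$, and $\Delta$ has a torsion-free
subgroup $\Pi$ of finite index with $b_1(\Pi) = 2$. The latter was found by
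Cartwright and Steger in a computer search.

Choose a finite index normal subgroup $\Gam$ of $\Delta$ contained in $\Pi$,
and set $X = \Gam \bs \bbB^2$ and $Q = \Delta/\Gam$. The Albanese map of
$\Pi \bs \bbB^2$ gives a nonconstant holomorphic map $f$ from $X$ to an
elliptic curve. The divisor $\sum_{g \in Q} (f \circ g)^*[0]$ is effective,
nonzero, and $Q$-invariant, so its class spans
\[
H^2(X, \bbQ)^Q \cong H^2(\bbP(1,2,3), \bbQ) \cong \bbQ.
\]
The invariant class $c_1(K_X)$ is therefore a rational multiple of this class.
Multiplying by an integer that clears denominators and kills the torsion in
$H^2(X, \bbZ)$ gives \eqref{eq:Curves}. One-dimensionality of $H^2$ is also
exploited in the last section of \cite{Hill1}.

\medskip

\noindent
\textbf{Example 4: (4,4,4,5,7)/12} (nonuniform, nonarithmetic)

\medskip

We keep the notation $S$, $E_i$, $F_i$ of Example~2. The surface $S$ is the
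moduli space of stable rational curves with five marked points. The points $i$
and $5$ collide along $E_i$, and for $\{i,j,k,l\} = \{1,2,3,4\}$ the points $k$
and $l$ collide along the proper transform $A_{ij}$ of $\{\ell_{ij} = 0\}$.

For $\mu = (4,4,4,5,7)/12$, Deligne and Mostow \cite[\S\S 10--12, 14]{DM}
construct a nonarithmetic lattice $\Delta$ with
$\Delta \bs \bbB^2 = S \ssm E_4$. The quotient map has ramification index
$(1 - \mu_i - \mu_j)^{-1}$ over the curve where the points $i$ and $j$ collide,
and it is unramified elsewhere. Explicitly, for $i, j \le 3$ the index is $12$
over $E_i$, it is $4$ over $A_{ij}$, and it is $3$ over $A_{i4}$.

\begin{proof}[Proof of Theorem~\ref{thm:NA}]
Let $X$ be the quotient of $\bbB^2$ by a torsion-free finite index subgroup of
$\Delta$, and let $\pi : X \to S \ssm E_4$ be the projection. By
Riemann--Hurwitz, $K_X^{12}$ is pulled back from $S \ssm E_4$. The classes
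$F_1, \dots, F_4, E_4$ generate $\Pic(S)$, so $F_1, \dots, F_4$ generate
$\Pic(S \ssm E_4)$. Hence $K_X^{12}$ is a product of pullbacks under the maps
$h_1, \dots, h_4 : X \to \bbP^1$ given by the four pencils of lines. It
suffices to factor each $h_i$ through a curve of positive genus after passing
to a finite unramified cover of $X$.

The $i^{th}$ pencil has the three reducible fibers $A_{ij} + E_j$, $j \ne i$.
By the list of ramification indices, the corresponding fibers of $h_i$ are
divisible, as divisors on $X$, by $(4,4,3)$ respectively if $i \le 3$ and by
$(3,3,3)$ if $i = 4$. A torsion-free finite index normal subgroup of the
associated triangle group gives a Galois cover $C_i \to \bbP^1$ branched
exactly over these three points with these orders. The triangle group is
hyperbolic or Euclidean, so $C_i$ has positive genus.

If $t$ is a local coordinate at a branch point of order $e$, then $t \circ h_i$
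is locally an $e^{th}$ power. Thus the normalization of
$X \times_{\bbP^1} C_i$ is a finite unramified cover of $X$, on which $h_i$
factors through $C_i$. A finite connected cover of $X$ that dominates a
component of each of these four covers satisfies \eqref{eq:Curves}, and
Proposition~\ref{prop:Curves} completes the proof.
\end{proof}

\end{document}
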